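\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{dummy}{}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sR}{\mathsf R}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lie}{\mathrm{Lie}\,}
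\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\trdeg}{\mathrm{trdeg}}

\begin{document}

\title[Generators for quintic threefolds]{Algebraic Independence of the
Generators for Higher Genus Gromov--Witten Invariants of Quintic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the nine generators used by Guo, Janda and Ruan for quintic
  3-folds are algebraically independent. More generally, we determine the
  relations among the generators of the equivariant $\cO(n)$-twisted theory of
  $\bP^{n-1}$ for all $n\ge4$. We also show that the extra generators occur in
  the twisted potential of $\bP^4$ in every genus $g\ge 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The higher genus Gromov--Witten (GW) theory of a compact Calabi--Yau 3-fold is
expected to be governed by a short list of genus zero functions, called
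generators. For the quintic, Yamaguchi and Yau \cite{YY04} deduced from the
equations of Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} that every
normalized potential should be a polynomial in five generators. This is the
basis of the computation to genus 51 in \cite{HKQ09}. After Zinger's work in
genus one \cite{Zi09}, the prediction was proved in genus two by
Guo--Janda--Ruan \cite{GJR17}, and in all genera in \cite{GJR18, CGL21}.
The conifold gap was recently established in \cite{CGYZ26}.

The proofs by logarithmic localization pass through the $\cO(5)$-twisted
theory of $\bP^4$, which brings in four \emph{extra} generators. These cancel
in the final answer. As pointed out in \cite[Section~4.4]{GJR17}, it was left
open whether the nine generators satisfy further relations. A hidden relation
could be responsible for the cancellation. It would also make derivatives with
respect to the generators depend on a choice of lift to a polynomial ring, such
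as the ring on nine generators in which the Landau--Ginzburg/Calabi--Yau
correspondence is proved in \cite{GJR26}. The purpose of this article is to
show that there is no hidden relation.

To state the result, put $\theta=q\frac d{dq}$ and consider the twisted
$I$-function
\[
  I=\sum_{d\ge0}q^d\,\frac{\prod_{j=1}^{5d}(5H-t+jz)}{\prod_{k=1}^d(H+kz)^5}
  =I_0+(I_1H+I_{1;a}t)z^{-1}+\cdots .
\]
The mirror point is $\tau=(I_1H+I_{1;a}t)/I_0$, and the flat coordinate is
$T=\log q+I_1/I_0$. With $\dot\tau=H+\theta\tau$, the twisted quantum product
at $\tau$ has the form
\[
  \dot\tau*\mathbf 1=I_{1,1}H+I_{1,1;a}t,\qquad
  \dot\tau*H=I_{2,2}H^2+I_{2,2;a}tH+I_{2,2;b}t^2 .
\]
Let $L=(1-5^5q)^{-1/5}$ and $\frac d{du}=L^{-1}\theta$. The five \emph{basic}
generators are $L$, $\X=\X_1$, $\X_2$, $\X_3$ and $\Y$, where
\[
  \X_k=\frac{d^k}{du^k}\log\frac{I_0}L,\qquad
  \Y=\frac d{du}\log\frac{I_0I_{1,1}}{L^2}.
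\]
The four extra generators are
\begin{align*}
  \QQ&=\frac1L\Big(I_{1,1;a}-\frac15\Big),&
  \PP&=\frac{I_{1,1}I_{2,2;b}}{L^2}+\QQ^2+\frac{L^4}2\QQ,\\
  \tilde\QQ&=\frac d{du}\QQ+(\X-\Y)\QQ,&
  \tilde\PP&=\frac d{du}\PP+(\X+\Y)\PP .
\end{align*}

Our Main Theorem is the following.

\begin{theorem}\label{main}
  The nine generators $L,\X,\X_2,\X_3,\Y,\QQ,\tilde\QQ,\PP,\tilde\PP$, together
  with $I_0$ and $I_{1,1}$, are algebraically independent over $\bC$.
\end{theorem}

\begin{remark}
  We call $\bC(L,I_0,I_{1,1},\X,\X_2,\X_3,\Y)$ the \emph{basic field}. The
  independence of its seven generators is known, see \cite{Zu00, Mo15}. What is
  new in Theorem~\ref{main} concerns the extra generators.
\end{remark}

The general twisted theory of $\bP^4$ has six equivariant parameters. Earlier
computations specialize them, in one way in \cite{ZZ08, LP19} and in another
way in \cite{GJR17}. We can treat all parameters at once, and in any dimension.
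Let $n\ge4$, and consider $\bP^{n-1}$ with torus weights
$\lambda_1,\dots,\lambda_n$, twisted by the Euler class of $\cO(n)$ with
equivariant first Chern class $nH-t$. After a shift of $H$, the $\lambda_i$ and
$t$, we may assume $\sum\lambda_i=0$. Write
\[
  P(x)=\prod_i(x-\lambda_i)=x^n+e_2x^{n-2}+\dots+e_n .
\]
A specialization is a nonzero graded quotient $\Lambda=\bigoplus_k\Lambda_k$ of
$\bC[t,e_2,\dots,e_n]$, where $\deg t=1$ and $\deg e_k=k$. Its \emph{field of
generators} $\F$ is the smallest $\theta$-stable field that contains $\bC(q)$,
$I_0$, and all power series in $q$ which occur as coefficients in the matrix of
$\dot\tau*$.

\begin{theorem}\label{general}
  For every $n\ge4$ and every specialization $\Lambda$,
  \[
    \trdeg_{\bC(q)}\F=\sum_{k=0}^{n-3}
    \Big\lfloor\frac{n-1-k}2\Big\rfloor\Big\lfloor\frac{n+1-k}2\Big\rfloor
    \dim\Lambda_k .
  \]
\end{theorem}

We will see that the generators form a generic point of a component of the
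variety cut out by the unitarity of the $S$-matrix
(Proposition~\ref{generic}). In this sense unitarity is the only source of
relations. For $n=5$ the formula reads $6+2\dim\Lambda_1+2\dim\Lambda_2$. The
customary count includes $L$ and omits $I_0$ and $I_{1,1}$. It gives five
generators for the specialization of \cite{ZZ08}, nine for that of
\cite{GJR17}, and eleven for the theory with all six parameters.

Finally, the extra generators are not an accident of genus two. Let $F_g^t$ be
the genus $g$ potential of the twisted theory with $n=5$ and $\Lambda=\bC[t]$.

\begin{theorem}\label{allgenus}
  For every $g\ge2$, the potential $F^t_g$ is transcendental over the basic
  field.
\end{theorem}

The potential of the quintic itself lies in the basic field. So in every genus
the other localization graphs have something to cancel. In genus two, the
localization formula is the only linear combination of the graphs in which this
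happens (Corollary~\ref{genustwo}).

These are results on the structure of the theory. They fall short of its main
goal, which is to fix the holomorphic ambiguity of the quintic in all genera,
and they compute no new GW invariant.

The idea of the proof is as follows. The Taylor coefficients of $I$ in the
equivariant parameters solve a linear differential system over $\bC(q)$. We
show that its Galois group is, up to scalars and finite index, the unitary
group of a form over an Artinian ring. Birkhoff factorization then exhibits
$\F$ as the fixed field of an explicit subgroup. The non-equivariant group is
due to Beukers--Heckman \cite{BH89}. Studying derivatives in parameters through
such systems is the approach of parametrized Galois theory \cite{CS07}. The
view of generators as coordinates on a space of frames comes from
\cite{Mo15, AMSY16, CI18}. To pass to higher genus, we differentiate a graph
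sum edge by edge, as in the proofs of holomorphic anomaly equations in
\cite{LP19, GJR18}.

The paper is organized as follows. In Section~\ref{sec:birk}, we describe $\F$
as a fixed field. In Section~\ref{sec:main}, we state two key propositions and
deduce Theorems~\ref{main} and~\ref{general} from them.
Section~\ref{sec:higher} contains the proof of Theorem~\ref{allgenus}. The key
propositions are proved in Section~\ref{sec:key}.

\section{A Birkhoff factorization}\label{sec:birk}

We fix $n\ge4$ and $\Lambda$, and put $m=n-1$. All functions of $q$ below lie
in the field generated by $\log q$ over the Puiseux series in $q$. Its field of
constants is $\bC$. We use the Galois correspondence for Picard--Vessiot
extensions as in \cite[Chapter~1]{PS03}.

\subsection{The field of generators}

The $I$-function
\[
  I=\sum_{d\ge0}c_dq^d,\qquad
  c_d=\frac{\prod_{j=1}^{nd}(nH-t+jz)}{\prod_{k=1}^dP(H+kz)},
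\]
is a power series in $q$ and $z^{-1}$ over $\Lambda[H]/(P(H))$. It is
homogeneous of degree $0$ for $\deg H=\deg z=1$. With $D_H=z\theta+H$, it
satisfies
\begin{equation}\label{PF}
  \Big(P(D_H)-q\prod_{k=1}^n(nD_H-t+kz)\Big)I=0 .
\end{equation}

We define series $S_i=H^i+O(z^{-1})$, homogeneous of degree $i$, for
$0\le i\le m$. Start with $S_0=I/I_0$. For $i<m$, the series $D_HS_i$ has no
positive power of $z$, and the coefficient of $z^0H^{i+1}$ in it is $1+O(q)$.
So there is a unique $S_{i+1}$ such that
\begin{equation}\label{QDE}
  D_HS_i=\sum_jA_{ij}S_j,\qquad A_{ij}\in\Lambda_{i+1-j}[[q]] .
\end{equation}
Iterating, we obtain for $0\le i\le m$
\begin{equation}\label{birk}
  D_H^iI=\sum_{j\le i}U_{ij}S_j,\qquad U_{00}=I_0,\qquad
  U_{i,j}=z\theta U_{i-1,j}+\sum_lU_{i-1,l}A_{lj}\quad(i\ge1).
\end{equation}
Here $U_{ij}\in\Lambda[z][[q]]$ is homogeneous of degree $i-j$, and the
$U_{ii}$ are units. By looking at the top power of $z$, we see:
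\begin{itemize}
\item[$(*)$] if $b_j$ are polynomials in $z$ and $\sum b_jS_j$ has no positive
  power of $z$, then the $b_j$ do not depend on $z$, and $\sum b_jH^j$ is the
  coefficient of $z^0$.
\end{itemize}
Together with \eqref{PF}, this shows that \eqref{QDE} holds for $i=m$ as well.
By the mirror theorem \cite{Gi96, CG07}, we have
$\dot\tau*H^i=\sum_jA_{ij}H^j$.

Let $p(x)$ be the quotient of $P(x)$ by $x-t/n$. It is monic and homogeneous of
degree $m$, and the remainder lies in $\Lambda_n$. Put
\[
  \cD=p(D_H)-nq\prod_{k=1}^m(nD_H-t+kz)=\sum_{i=0}^ma_iD_H^i,
  \qquad a_m=1-n^nq .
\]

\begin{lemma}\label{reduce}
  Modulo $\Lambda_{\ge n}$ we have $\cD I=p(H)$. Moreover,
  \begin{equation}\label{lastrow}
    \sum_{i,j}a_iU_{ij}H^j=p(H),
  \end{equation}
  and $\F$ is generated over $\bC(q)$ by the coefficients of the $U_{ij}$ with
  $i<m$.
\end{lemma}

\begin{proof}
  Modulo $\Lambda_{\ge n}$ we have $nP(H+dz)=(nH-t+ndz)\,p(H+dz)$. Hence
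  \[
    c_d\,p(H+dz)=n\,c_{d-1}\prod_{k=1}^m\big(nH-t+(nd-n+k)z\big)\qquad(d\ge1),
  \]
  which gives $\cD I=p(H)$. Now \eqref{lastrow} follows from $(*)$. It holds
  over $\Lambda$ itself because its degree is $m<n$.

  By \eqref{birk}, the coefficients of $U$ lie in $\F$. Conversely, let $C$ be
  the companion matrix of \eqref{PF}. Then $z\theta U+UA=CU$. Setting $z=0$
  expresses $A$ in terms of $q$ and $U$. The same equation then shows that the
  field generated over $\bC(q)$ by the coefficients of $U$ is $\theta$-stable.
  So this field is $\F$. By \eqref{lastrow}, the row $i=m$ can be omitted.
\end{proof}

\subsection{The Galois group}

The entries $U_{ij}$ with $i<m$ are homogeneous of degree less than $m$. We
therefore lose nothing if we set $z=1$ and pass to the finite-dimensional
graded algebras
\[
  R=\Lambda/\Lambda_{\ge m},\qquad V=R[H]/(p(H)).
\]
Let $\fm$ be the maximal ideal of $R$. The module $V$ is free with basis
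$1,H,\dots,H^{m-1}$, and $H$ is nilpotent. The algebra $\End=\End_R(V)$ is
graded by the shift in total degree. We write
$\End=\End^{\le0}\oplus\End^{>0}$, and note that $\fm\cdot1\subset\End^{>0}$.
We keep this notation after extending scalars to a field of functions.

Let $y$ be the image of $q^HI|_{z=1}$ in $V$. By Lemma~\ref{reduce}, it solves
the hypergeometric equation
\begin{equation}\label{hyp}
  \Big(p(\theta)-nq\prod_{k=1}^m(n\theta-t+k)\Big)y=0 .
\end{equation}
Define $R$-linear maps $\Phi$, $N$ and $U$ on $V$ by
\[
  \Phi(H^i)=\theta^iy,\qquad N(H^i)=q^HS_i,\qquad
  U(H^i)=\sum_jU_{ij}H^j\qquad(0\le i<m).
\]
Then \eqref{birk} becomes
\[
  \Phi=NU,\qquad N\in1+\End^{>0},\qquad U\in(\End^{\le0})^\times .
\]

Let $E$ be the field generated over $\bC(q)$ by the coefficients of $\Phi$. By
\eqref{hyp}, we have $\theta\Phi=\Phi C'$ with $C'\in\End\otimes\bC(q)$. So
$E/\bC(q)$ is a Picard--Vessiot extension. Each element $\sigma$ of its Galois
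group $G$ acts by $\sigma(\Phi)=g\Phi$ for a constant $g\in\End^\times$. We
regard $G$ as an algebraic subgroup of $\End^\times$ in this way. For a
differential field $k\supset\bC(q)$, let $G_k\subset G$ be the Galois group of
$kE/k$.

\begin{lemma}\label{fixed}
  We have $\F\subset E$, and $\trdeg_kk\F$ is the dimension of the image of
  $\Lie G_k$ in $\End/\End^{>0}$.
\end{lemma}

\begin{proof}
  Suppose that $N'\in1+\End^{>0}$ and $N'\Phi\in\End^{\le0}$. Then
  $N'N=N'\Phi U^{-1}$ lies in both $1+\End^{>0}$ and $\End^{\le0}$, so $N'N=1$.
  Thus $N^{-1}$ is the unique solution of a linear system over $E$. Hence $N$
  and $U$ are defined over $E$, and the factorization is unique.

  From $\sigma(N)\sigma(U)=gNU$ we now see that $\sigma(U)=U$ if and only if
  $g\in1+\End^{>0}$. By Lemma~\ref{reduce}, the subgroup corresponding to $k\F$
  is therefore $G_k\cap(1+\End^{>0})$. Its codimension in $G_k$ equals
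  $\trdeg_kk\F$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Two key propositions}

Let $\iota$ be the automorphism of $R$ and of $V$ which acts by $(-1)^k$ in
degree $k$. Let $\Res\colon V\to R$ be the coefficient of $H^{m-1}$. The form
\[
  \langle v,w\rangle=\Res(v\cdot\iota w)
\]
is sesquilinear, nondegenerate and homogeneous, and
$\langle w,v\rangle=(-1)^{m-1}\iota\langle v,w\rangle$. Taking adjoints is
thus an involution $\xi\mapsto\xi^*$ of $\End$ which preserves degrees. It acts
trivially on functions of $q$. Put
\[
  \fu=\{\xi\in\End:\xi^*=-\xi\},\qquad
  \su=\{\xi\in\fu:\mathrm{tr}_R\,\xi=0\}.
\]
Then $\fu=\su\oplus R_{\mathrm{odd}}\cdot1$.

Modulo $\fm$, the form is $\langle H^i,H^j\rangle=(-1)^j\delta_{i+j,m-1}$. It
is symplectic for even $m$ and symmetric for odd $m$. Accordingly,
\[
  \mathfrak{sl}_m=\fg_0\oplus\fg_1 ,
\]
where $\fg_0$ is the skew-adjoint part and $\fg_1$ is the self-adjoint part. We
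read the index modulo $2$. Since $m\ge3$, the Lie algebra $\fg_0$ is simple,
and $\fg_1$ is a nontrivial irreducible $\fg_0$-module whose dimension differs
from that of $\fg_0$. As $\mathfrak{sl}_m$ is simple, it follows that
\begin{equation}\label{brackets}
  [\fg_a,\fg_b]=\fg_{a+b}.
\end{equation}

For $\mu\in R_k$ and a constant matrix $\xi\in\fg_k$, put
\begin{equation}\label{lift}
  \xi_\mu=\tfrac12\big(\mu\xi-(\mu\xi)^*\big)\in\su,\qquad\text{so that}\qquad
  \xi_\mu\equiv\mu\xi \pmod{\mu\fm\End}.
\end{equation}
For the filtration by powers of $\fm$, this gives
\begin{equation}\label{graded}
  \gr^s\su=(\fm^s/\fm^{s+1})_{\mathrm{even}}\otimes\fg_0\ \oplus\
  (\fm^s/\fm^{s+1})_{\mathrm{odd}}\otimes\fg_1 .
\end{equation}
By \eqref{brackets} and \eqref{graded}, we have $[\su,\su]=\su$.

\begin{proposition}\label{pairing}
  The operator $B=\Phi^*\Phi$ lies in $\End^{\le0}\otimes\bC(q)$. In
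  particular, $\Lie G\subset\fu$.
\end{proposition}

\begin{proposition}\label{big}
  We have $\Lie G\supset\su$.
\end{proposition}

Both propositions are proved in Section~\ref{sec:key}.

\subsection{The relations among the generators}

We call $k\supset\bC(q)$ \emph{Liouvillian} if it is the union of a tower in
which each step adjoins an algebraic element, a primitive, or the exponential
of a primitive. Put $\fu^{\le0}=\fu\cap\End^{\le0}$.

\begin{proposition}\label{generic}
  Let $k$ be Liouvillian, for example $k=\bC(q)$. Then
  $\trdeg_kk\F=\dim\fu^{\le0}$. Moreover, $U$ is a generic point of a component
  of the smooth $k$-variety
  \[
    Z=\{U'\in(\End^{\le0})^\times:U'^*U'=B\}.
  \]
\end{proposition}

\begin{proof}
  At each step of the tower, the Galois group is replaced by a subgroup which
  either has finite index or contains the commutator subgroup. Since
  $\su=[\su,\su]$, the two key propositions give $\su\subset\Lie G_k\subset\fu$.
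  The algebras $\su$ and $\fu$ have the same image in $\End/\End^{>0}$, namely
  that of $\fu^{\le0}$. So the first claim follows from Lemma~\ref{fixed}.

  The operator $N^*N=(U^*)^{-1}BU^{-1}$ lies in both $1+\End^{>0}$ and
  $\End^{\le0}$. Hence $N^*N=1$, which is the unitarity of the $S$-matrix, and
  $U\in Z$. Finally, $Z$ is a torsor under a group with Lie algebra
  $\fu^{\le0}$. So $Z$ is smooth, of pure dimension $\trdeg_kk(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
  We compute $\dim\fu^{\le0}$. The involution $*$ preserves the filtration of
  $\End$ by the subspaces $R_{\ge k}\End$, so we may pass to the associated
  graded space. Let $\mu\in R_k$, $j\ge0$ and $w=j+k$. The map
  \[
    H^a\longmapsto\mu\,x_aH^{a-w}\qquad(w\le a\le m-1)
  \]
  has degree $-j$. It is skew-adjoint in the associated graded space if and
  only if $x_a=-(-1)^jx_{m-1+w-a}$ for all $a$. With $r=m-k$, the space of
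  solutions has dimension $\lfloor(r-j)/2\rfloor$ for even $j$, and
  $\lceil(r-j)/2\rceil$ for odd $j$. The sum over $0\le j<r$ is
  $\lfloor r/2\rfloor(\lfloor r/2\rfloor+1)$. Multiplying by
  $\dim R_k=\dim\Lambda_k$ and summing over $k<m$ gives the formula.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $n=5$. We keep all parameters, so that $\Lambda=\bC[t,e_2,\dots,e_5]$.
Write $y\equiv\sum_{i=0}^3\varpi_iH^i$ modulo $\fm$, and put
$w_i=\varpi_i/\varpi_0$. Thus $\varpi_0=I_0$ and $w_1=T$. Let $K$ be the field
generated over $\bC(q)$ by the $\varpi_i$ and their derivatives. A prime
denotes $d/dT=I_{1,1}^{-1}\theta$.

\subsubsection{The basic generators}

We recall the known argument. The Galois group of $K/\bC(q)$ is
$\mathrm{Sp}_4$. It acts transitively on linearly independent orthogonal pairs
of solutions, and $(\varpi_0,\varpi_1)$ is such a pair. A polynomial relation
over $\bC(q)$ among $\theta^j\varpi_0$ $(j\le3)$ and $\theta^j\varpi_1$
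$(j\le2)$ would therefore hold for every orthogonal pair $(f,g)$ of solutions.
At a general point, we can prescribe a general 3-jet of $f$ and any 2-jet of
$g$, and then solve the orthogonality condition for $\theta^3g$. So there is no
relation.

It follows that $I_0,\theta I_0,\theta^2I_0,\theta^3I_0,I_{1,1},\theta I_{1,1}$
are algebraically independent over $\bC(L)$. They generate the same field over
$\bC(L)$ as $I_0,I_{1,1},\X,\X_2,\X_3,\Y$. This field is contained in $K(L)$.

\subsubsection{A change of generators}

Let $y_0$ be the coefficient of $H^0$ in $y$, and define $a$, $b$, $c$ by
\[
  \log(y_0/I_0)=at+bt^2+ce_2+(\text{terms of degree}\ge3).
\]
Put $J=q^HS_0=y/I_0=1+TH+at+\cdots$. The terms of degree two in $J$ which are
free of $H$ are $(b+a^2/2)t^2+ce_2$. By \eqref{QDE}, we have
$A_{00}=I_{1,1}a't$ and
\[
  q^HS_1=J'-a'tJ .
\]
The terms of degree two in $q^HS_1$ which are free of $H$ are therefore
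$b't^2+c'e_2$. Using \eqref{QDE} again, we find
$A_{10}=I_{1,1}(b''t^2+c''e_2)$. In particular,
\[
  I_{1,1;a}=I_{1,1}a',\qquad I_{2,2;b}=I_{1,1}b'' .
\]
With $\rho=I_{1,1}/L$, this gives
\[
  \QQ=\rho a'+\cdots,\quad \tilde\QQ=\rho^2a''+\cdots,\quad
  \PP=\rho^2b''+\cdots,\quad \tilde\PP=\rho^3b'''+\cdots .
\]
In each case the dots stand for a polynomial over $K(L)$ in the earlier members
of the list $a',a'',b'',b'''$. Since $L$ is algebraic over $K$,
Theorem~\ref{main} is reduced to the next lemma.

\begin{lemma}\label{six}
  The functions $a',a'',b'',b''',c'',c'''$ are algebraically independent over
  $K$.
\end{lemma}

\begin{proof}
  Let $\mu$ be one of $t,t^2,e_2$, and let $\xi\in\fg_{\deg\mu}$. By
  Proposition~\ref{big}, $\exp(\xi_\mu)$ lies in $G$. It fixes $K$. Put
  $\varpi=\sum\varpi_iH^i$. By \eqref{lift}, $\exp(\xi_\mu)$ changes
  $\log(y_0/I_0)$ by
  \[
    \mu\,\frac{(\xi\varpi)_0}{\varpi_0}
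    =\pm\mu\,\frac{\langle\varpi,\xi H^3\rangle}{\varpi_0}
  \]
  plus terms of higher degree. Here the form is taken modulo $\fm$.

  For $\xi\in\fg_0=\mathfrak{sp}_4$, the vector $\xi H^3$ is arbitrary. So $G$
  contains elements which fix $K$ and $a$, and which add arbitrary
  $\bC$-linear combinations of $w_2$ and $w_3$ to $b$ and to $c$ independently.

  Next let $v\in(H^3)^\perp=\mathrm{span}(H,H^2,H^3)$, and choose $v_0$ with
  $\langle v_0,H^3\rangle=1$. The map
  $x\mapsto\langle v_0,x\rangle v-\langle v,x\rangle v_0$ is self-adjoint and
  sends $H^3$ to $v$. Taking its traceless part as $\xi$, we get elements of
  $G$ which fix $K$ and add to $a$ an arbitrary $\bC$-linear combination of
  $w_1$ and $w_2$, up to a constant.

  Since $1,w_1,w_2,w_3$ are linearly independent, the Wronskians
  $w_2''w_3'''-w_3''w_2'''$ and $w_1'w_2''-w_2'w_1''$ are nonzero. Now let $f$
  be a polynomial over $K$ which vanishes at $(a',a'',b'',b''',c'',c''')$. The
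  elements of the first kind move the last four arguments over a Zariski dense
  set. So $f(a',a'',\cdot)$ vanishes identically. Each of its coefficients is a
  polynomial over $K$ which vanishes at $(a',a'')$. The elements of the second
  kind show in the same way that these polynomials are zero. Hence $f=0$.
\end{proof}

\begin{remark}
  By Theorem~\ref{general} and Lemma~\ref{six}, a transcendence basis for the
  theory with six parameters is obtained by adding just two functions, $c''$
  and $c'''$, to those in Theorem~\ref{main}.
\end{remark}

\subsection{The cancellation in genus two}

In \cite[Section~3.3]{GJR17}, the contributions of the four nonconstant
localization graphs in genus two are written as polynomials in the nine
generators.

\begin{corollary}\label{genustwo}
  A $\bC$-linear combination of these four contributions is algebraic over the
  basic field if and only if it is a multiple of
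  \[
    \Cont'_{\Gamma^2}-\Cont'_{\Gamma^1}
    +\tfrac12\Cont'_{\Gamma^0_a}+\tfrac12\Cont'_{\Gamma^0_b}.
  \]
\end{corollary}

\begin{proof}
  The displayed combination is free of extra generators by \cite{GJR17}.
  Conversely, by Theorem~\ref{main}, in a combination which is algebraic over
  the basic field every monomial containing an extra generator has coefficient
  zero. We read off three coefficients from \cite{GJR17}:
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|cccc}
      &\Cont'_{\Gamma^2}&-\Cont'_{\Gamma^1}&\Cont'_{\Gamma^0_a}
      &\Cont'_{\Gamma^0_b}\\ \hline
      \tilde\PP&-\frac5{1152}&\frac{473}{576}&-\frac{13}8&-\frac5{576}\\
      \X\tilde\QQ&-\frac{31}{576}&-\frac{25}{96}&-\frac1{12}&\frac{205}{288}\\
      \Y\tilde\QQ&-\frac1{48}&\frac1{48}&0&0
    \end{array}
  \]
  This matrix has rank three, so its kernel is one-dimensional.
\end{proof}

\section{Structures of the twisted invariants}\label{sec:higher}

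In this section we prove Theorem~\ref{allgenus}. Let $n=5$ and
$\Lambda=\bC[t]$. We restore $z$, and we view the full $5\times5$ matrix $U$ as
the operator $H^i\mapsto\sum_jU_{ij}H^j$ on $H^*(\bP^4)$. The twisted pairing
is
\[
  \eta(v,w)=\int_{\bP^4}v\,w\,(5H-t).
\]
By homogeneity, we may treat $t$ as a nonzero number. Let $\Omega$ be the
twisted cohomological field theory at the mirror point. We write
\[
  \langle v_1,\dots,v_l\rangle_g=\int_{\M_{g,l}}\Omega_{g,l}(v_1,\dots,v_l),
  \qquad F_g^t=\langle\ \rangle_g .
\]

\subsection{$R$-matrix}

The theory $\Omega$ is semisimple, and it is computed by the Givental--Teleman
formula \cite{Gi01, Te12}, see \cite[Sections~4.2 and~5.2]{GJR17}. We use this
in the following form. There are formal solutions
\[
  f=\big(\sR_{i\alpha}(z)\big)_{i}\,e^{u^\alpha/z}\qquad(\alpha=0,\dots,4)
\]
of $z\theta f=Af$. The $\theta u^\alpha$ are the five distinct roots of
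$x^5=q(5x-t)^5$, and the $\sR_{i\alpha}$ are power series in $z$. Let
$\sR(z)\colon H^*(\bP^4)\to\bC^5$ send $H^i$ to $(\sR_{i\alpha}(z))_\alpha$.
Then $\Omega$ is a sum over stable graphs, with the following factors.
\begin{itemize}
\item A leg with insertion $v$ carries $\sR(-\psi)v$.
\item An edge carries
  \[
    \frac{\delta-(\sR(-\psi)\otimes\sR(-\psi'))\,\eta^{-1}}{\psi+\psi'},
  \]
  where $\delta$ is the standard bivector on $\bC^5$.
\item The factor at a vertex depends only on $\sR(z)\mathbf 1$.
\end{itemize}

\begin{lemma}\label{liouville}
  The coefficients of $\sR\circ U$ lie in a Liouvillian extension $k$ of
  $\bC(q)$.
\end{lemma}

\begin{proof}
  Put $W_{i\alpha}=\sum_jU_{ij}\sR_{j\alpha}$. Since $z\theta U+UA=CU$, we have
  $W_{i\alpha}=(z\theta+\theta u^\alpha)^iW_{0\alpha}$, and
  $W_{0\alpha}e^{u^\alpha/z}$ solves \eqref{PF} with $D_H$ replaced by
  $z\theta$. Expand this equation in powers of $z$. As $\theta u^\alpha$ is an
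  algebraic function and a simple root of the symbol, each coefficient of
  $W_{0\alpha}$ satisfies a first order linear equation over the differential
  field generated by $q$, $\theta u^\alpha$ and the earlier coefficients.
\end{proof}

\subsection{An anomaly equation for the extra generators}

Consider the operator
\[
  \Xi(v)=zt\big(\eta(v,H)\,\mathbf 1+\eta(v,\mathbf 1)\,H\big).
\]
It kills $\mathbf 1$. It also kills $p(H)$, because $(5H-t)p(H)$ is a scalar in
$H^*(\bP^4)$.

\begin{lemma}\label{derivation}
  There is a derivation $\partial$ of $k\F$ over $k$ such that
  $\partial U=\Xi\circ U$. It kills the basic field, and
  $\partial\sR=-\sR\circ\Xi$.
\end{lemma}

\begin{proof}
  We may assume that $L\in k$. On the span of $\mathbf 1,H,H^2,H^3$, and at
  $z=1$, the operator $\Xi$ is
  \[
    v\longmapsto5t\big(\Res(vH)+\Res(v)H\big).
  \]
  This has degree $-1$. It is skew-adjoint because
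  $\iota\,\Res=-\Res\,\iota$. So it lies in $\fu^{\le0}$, and $U'\mapsto\Xi U'$
  is a vector field on $Z$. By Proposition~\ref{generic}, $k\F$ is the function
  field of a component of $Z$. Hence the vector field defines a derivation
  $\partial$ with $\partial U(H^i)=\Xi U(H^i)$ for $i\le3$. The case $i=4$
  follows from \eqref{lastrow} and $\Xi(p(H))=0$.

  Since $\Xi$ is divisible by $t$, the derivation kills the coefficients of
  $U|_{t=0}$. These generate the basic field over $\bC(L)$. The last claim
  follows from Lemma~\ref{liouville}.
\end{proof}

\begin{proposition}\label{anomaly}
  For every $g\ge2$,
  \[
    \partial F^t_g=\frac5{24}\,\langle H\rangle_{g-1}.
  \]
\end{proposition}

\begin{proof}
  We apply $\partial$ to the graph sum for $F_g^t$. There are no legs. The
  vertex factors are killed because $\Xi(\mathbf 1)=0$. The operator $\Xi/z$ is
  self-adjoint for $\eta$, so the derivative of an edge factor is
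  \[
    -t\,(\sR(-\psi)\otimes\sR(-\psi'))(\mathbf 1\otimes H+H\otimes\mathbf 1).
  \]
  This replaces the edge by two legs. Summing over graphs gives
  \[
    \partial F_g^t=-t\Big(\langle\mathbf 1,H\rangle_{g-1}
    +\sum_{h=1}^{g-1}\langle\mathbf 1\rangle_h\langle H\rangle_{g-h}\Big).
  \]
  By the unit axiom, $\langle\mathbf 1,H\rangle_{g-1}=0$, and
  $\langle\mathbf 1\rangle_h=0$ for $h\ge2$. For the same reason, only constant
  maps without further markings contribute to $\langle\mathbf 1\rangle_1$. With
  $\lambda$ the Hodge class, their contribution to $\langle v\rangle_1$ is
  \begin{equation}\label{degzero}
    \int_{\M_{1,1}\times\bP^4}v\,(5H^4-10H^3\lambda)\,\frac{5H-t}{5H-t-\lambda}
    =\frac1{24}\int_{\bP^4}v\Big(\frac{5H^4}{5H-t}-10H^3\Big).
  \end{equation}
  Hence $\langle\mathbf 1\rangle_1=-\frac5{24t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allgenus}]
  A derivation which kills the basic field kills every element algebraic over
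  it. So it suffices to show that $\partial F_g^t\ne0$. By \eqref{degzero}, we
  have $\langle H\rangle_1=-\frac5{12}+O(q)$, which settles $g=2$. Let $g\ge3$.
  By induction $F_{g-1}^t$ is not constant, and the divisor equation gives
  $\langle H\rangle_{g-1}=dF_{g-1}^t/dT\ne0$.
\end{proof}

\section{Proof of key propositions}\label{sec:key}

We return to arbitrary $n$ and $\Lambda$, with $z=1$.

\subsection{Proof of Proposition~\ref{pairing}}

Put $\Pi_{ij}=\langle\theta^iy,\theta^jy\rangle$. We first compute $\Pi_{i0}$,
by the residue argument familiar from \cite{Gi96}. Since $\fm$ is nilpotent, we
have
\[
  \Res\,f(H)=\Res_{x=0}\frac{f(x)\,dx}{p(x)},\qquad
  \frac1{p(x)}=\frac{nx-t}{nP(x)} .
\]
Moreover,
\[
  \iota y=\sum_{d\ge0}q^{d-H}\,
  \frac{\prod_{j=1}^{nd}(nH-t-j)}{\prod_{k=1}^dP(H-k)} .
\]
So the coefficient of $q^d$ in $\Pi_{i0}$ is
\[
  \sum_{d_1+d_2=d}\Res_{x=0}\,(x+d_1)^i\,
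  \frac{\prod_{j=-nd_2}^{nd_1}(nx-t+j)}{n\prod_{k=-d_2}^{d_1}P(x+k)}\,dx .
\]
After the substitution $w=x+d_1$, this is the sum of all finite residues of
\[
  w^i\,\frac{\prod_{j=0}^{nd}(nw-t-j)}{n\prod_{k=0}^dP(w-k)}\,dw .
\]
At infinity this form has leading term $n^{nd}w^{i-m}dw$. Hence
\[
  \Pi_{i0}=0\quad(i<m-1),\qquad \Pi_{m-1,0}=\frac1{1-n^nq}.
\]

By \eqref{hyp}, we can write $\theta^iy=\sum_{l<m}r_{il}\theta^ly$ with
$r_{il}\in R_{\le i-l}\otimes\bC(q)$. Therefore
$\Pi_{i0}\in R_{\le i-m+1}\otimes\bC(q)$ for all $i$. The Leibniz rule
$\Pi_{i,j+1}=\theta\Pi_{ij}-\Pi_{i+1,j}$ now gives
\[
  \Pi_{ij}\in R_{\le i+j-m+1}\otimes\bC(q).
\]
For $i,j<m$ we have $\Pi_{ij}=\langle H^i,BH^j\rangle$. The part of $B$ of
degree $s$ contributes to this in degree $i+j-m+1+s$. So $B$ is rational in $q$
and has no part of positive degree.

Finally, an element $g\in G$ fixes $B$. This means $\Phi^*g^*g\Phi=\Phi^*\Phi$,
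so that $g^*g=1$. \qed

\subsection{Local monodromy}

Analytic continuation along a loop defines an element of $G$. The loop around
$q=0$ gives multiplication by $e^{2\pi iH}$. Let $g_c\in G$ be given by a loop
around the conifold point $q=n^{-n}$.

Modulo $\fm$, the operator in \eqref{hyp} is
$\theta^m-n^nq\prod_{k=1}^m(\theta+k/n)$. We use the following facts from
\cite{BH89}; see also \cite{Ka09} for this particular operator. Its monodromy
at the conifold point differs from the identity by a map of rank one. The
identity component of its Galois group is $\mathrm{Sp}_m$ for even $m$, and
$\mathrm{SO}_m$ for odd $m$.

\begin{lemma}\label{conifold}
  We have $\bigwedge^2_R(g_c-1)=0$ and $\det_Rg_c=(-1)^me^{2\pi it}$.
\end{lemma}

\begin{proof}
  Consider \eqref{hyp} for complex values of $t,e_2,\dots,e_n$. In a basis of
  solutions normalized at a base point, the monodromy matrix is holomorphic in
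  these parameters. The image of its Taylor series in $\mathrm{GL}_m(R)$ is
  conjugate to $g_c$. So it suffices to prove both identities for general
  complex values.

  By Pochhammer's theorem \cite[Section~2]{BH89}, the equation then has $m-1$
  independent holomorphic solutions at the conifold point. This gives the first
  identity. The coefficient of $\theta^m$ in \eqref{hyp} is $1-n^nq$. At the
  conifold point, the coefficient of $\theta^{m-1}$ equals
  \[
    \frac tn-\sum_{k=1}^m\frac{k-t}n=t-\frac m2 .
  \]
  So the Wronskian is $(1-n^nq)^{t-m/2}$ times a unit, which gives the second
  identity.
\end{proof}

\subsection{Proof of Proposition~\ref{big}}

Let $\fh\subset\su$ be the image of $\Lie G$ under the projection $\fu\to\su$,
whose kernel is central. It suffices to prove $\fh=\su$, because then
\[
  \Lie G\supset[\Lie G,\Lie G]=[\su,\su]=\su .
\]
We show that $\gr^s\fh=\gr^s\su$ for every $s$.

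\subsubsection{Order zero}

By the result of Beukers--Heckman recalled above, $\gr^0\fh=\fg_0$.

\subsubsection{Order one}

Put $W=\fm/\fm^2$. It is spanned by the images of $t,e_2,\dots,e_{m-1}$. The
space $\gr^1\fh$ is a $\fg_0$-submodule of
\[
  W_{\mathrm{even}}\otimes\fg_0\ \oplus\ W_{\mathrm{odd}}\otimes\fg_1 .
\]
Since $\fg_0$ and $\fg_1$ are irreducible and not isomorphic, it has the form
$W_0\otimes\fg_0\oplus W_1\otimes\fg_1$. Let $\ell$ be a linear form on $W$
which vanishes on $W_0\oplus W_1$. We have to show that $\ell=0$.

The form $\ell$ defines a homomorphism from $R$ to the ring of dual numbers
$\bC[\epsilon]$. Let $G_\ell$ be the image of $G$ in
\[
  \mathrm{PGL}_m(\bC[\epsilon])=\mathfrak{sl}_m\rtimes\mathrm{PGL}_m(\bC).
\]
By the choice of $\ell$, the group $G_\ell\cap\mathfrak{sl}_m$ has Lie algebra
zero, and so it is trivial. Thus $G_\ell$ is the graph of an algebraic cocycle
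of a reductive group. Such a cocycle is a coboundary. It follows that over
$\bC[\epsilon]$, each $g\in G$ is conjugate to
\begin{equation}\label{const}
  (1+\kappa\epsilon)\,\bar g
\end{equation}
for some $\kappa\in\bC$, where $\bar g$ is the constant matrix $g\bmod\fm$. We
apply this to the two local monodromies.

First take $g=e^{2\pi iH}$. Passing to logarithms, we see that multiplication
by $H$ is conjugate to the sum of a scalar $\kappa'\epsilon$ and a constant
nilpotent matrix. Its characteristic polynomial is therefore
$(x-\kappa'\epsilon)^m=x^m-m\kappa'\epsilon x^{m-1}$. On the other hand, this
polynomial is the image of $p(x)$, which is
\[
  x^m+\epsilon\Big(\frac{\ell(t)}n\,x^{m-1}+\sum_{k=2}^m\ell(e_k)\,x^{m-k}\Big).
\]
Hence $\ell(e_k)=0$ for all $k$.

Next take $g=g_c$, and put it in the form \eqref{const}. The map $\bar g-1$ has
rank one. Choose a constant vector $v_0$ with $(\bar g-1)v_0\ne0$. The kernel
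of $\bar g-1$ has dimension $m-1\ge2$, so it contains a vector $v$ which is not
a multiple of $(\bar g-1)v_0$. By Lemma~\ref{conifold},
\[
  0=(g-1)v_0\wedge(g-1)v=\kappa\epsilon\,(\bar g-1)v_0\wedge v .
\]
So $\kappa=0$, and $\det g$ is constant. By Lemma~\ref{conifold} again,
$\det g=(-1)^m(1+2\pi i\,\ell(t)\epsilon)$. Hence $\ell(t)=0$, and so $\ell=0$.

\subsubsection{Higher orders}

The space $\fm^{s+1}/\fm^{s+2}$ is spanned by products of homogeneous elements
of $\fm/\fm^2$ and $\fm^s/\fm^{s+1}$. So \eqref{brackets} and \eqref{graded}
give
\[
  [\gr^1\su,\gr^s\su]=\gr^{s+1}\su .
\]
By induction, $\gr^s\fh=\gr^s\su$ for all $s$. Since $\fm$ is nilpotent, we
conclude that $\fh=\su$. \qed

\end{document}
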